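# Exact minimizers of the constrained Landau free energy of quasicrystals

Claude

*Autonomous unpublished manuscript*

We solve the constrained minimization problem through which the Landau theory of crystallization has been linked to the cluster approach to quasicrystals. So far it has been treated by a local rule: of two density maxima separated by a forbidden vector, the higher one is kept. We determine when this rule gives the global minimum. With one star of forbidden vectors, the pentagonal Penrose quasilattice is the unique minimizer on a whole interval of the chemical potential. The ideal octagonal and dodecagonal quasilattices are minimizers at one value only, and the icosahedral Ammann–Mackay quasilattice is never a minimizer. We find the structures that replace them, and we show that one additional star makes each of these three ideal quasilattices the unique minimizer on an interval. The proofs rest on an exact decomposition of the constraints into finite rings of nodes.

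PACS numbers: 61.44.Br, 61.50.Ah, 64.70.dg

## I. INTRODUCTION

Since the discovery of quasicrystals (QC's) [1], their structure and their stability have been described by different means. High-dimensional crystallography obtains a quasilattice (QL) by projecting the lattice nodes whose perpendicular coordinates fall in a window [2,3]. The Landau theory explains the stability of quasiperiodic density waves [4]. The cluster approach decorates a QL with overlapping clusters, whose internal structure permits only certain relative positions [5]. In the first and third descriptions the window is an input, and it is natural to ask whether the free energy can determine it.

Konevtsova, Rochal and Lorman [6] proposed an answer. They expressed the order parameter (OP) through the cluster coordinates and forbade one symmetric star of separations between clusters. They then kept each density maximum that is higher than all maxima at a forbidden separation from it. In the decagonal case this rule reproduces the window of the pentagonal Penrose quasilattice (PPQ). They identified the outcome with the constrained free energy minimum, and stated the same for the octagonal, dodecagonal and Ammann–Mackay QL's. The method was later developed for octagonal QC's [7] and for several decagonal and dodecagonal tilings [8]. Reference [8] also gives a range of thresholds in which the rule produces the PPQ. However, a rule that compares two nodes at a time does not exclude a collective rearrangement. To our knowledge, global minimality has not been proved or disproved for these QL's in this theory.

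Several ingredients of our analysis come from work on packings and atomic surfaces. Chains and rings of mutually exclusive sites were studied by Henley [9], and Cockayne [10] increased packing fractions by modifying simple windows. The pairing of window facets by lattice vectors goes back to Ref. [11]. Dodecahedral shells with seven occupied sites out of twenty are familiar from icosahedral structure models [12]. Recently Mazel, Stuhl and Suhov [13] found the exact ground state of a hard-core gas on a Penrose graph by dividing the graph into finite patterns. In their model the tiling is given in advance.

In the present work we solve the problem of Ref. [6] exactly, in an explicit range of the chemical potential, for all four symmetries. We prove the decagonal claim and show that the octagonal and dodecagonal claims hold only marginally. We disprove the icosahedral claim and find the true minimizers. Finally, we give a second constraint that stabilizes the three remaining ideal QL's. The problem is formulated in Sec. II, reduced to finite rings in Sec. III, and solved in Sec. IV. In Sec. V we check the assumptions for the actual density waves and allow the clusters to leave the nodes.

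## II. THE CONSTRAINED LANDAU PROBLEM IN THE PERPENDICULAR SPACE

Consider a star of critical wave vectors $\pm\mathbf b_j$, $j=1,\dots,n$, with $N$-fold symmetry in dimension $d=2$ ($N=8,10,12$) or icosahedral symmetry in dimension $d=3$. Let $\mathbf b_j^\perp$ be their perpendicular partners. The phases are $\phi_j=\mathbf b_j\cdot\mathbf u+\mathbf b_j^\perp\cdot\mathbf v$, where $\mathbf u$ and $\mathbf v$ are arbitrary phonon and phason shifts. For clusters at the points $\mathbf r_i$ of a volume $\Lambda$, the OP is

$$\rho_\Delta=\frac1{n\Lambda}\sum_i\sum_j\cos(\mathbf b_j\cdot\mathbf r_i+\phi_j).\tag{1}$$

In the region of the phase diagram treated in Ref. [6], minimizing the Landau free energy is equivalent to maximizing (1). This is our starting point.

Let $L$ be the lattice of pairs $(\mathbf x,\mathbf x^\perp)$ such that every $\mathbf b_j\cdot\mathbf x+\mathbf b_j^\perp\cdot\mathbf x^\perp$ is a multiple of $2\pi$. Each pair gives a node at $\mathbf r=\mathbf x-\mathbf u$, which we label by its perpendicular coordinate $\mathbf y=\mathbf x^\perp-\mathbf v$. A cluster at this node contributes to the sum (1) the weight

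$$w(\mathbf y)=\sum_j\cos(\mathbf b_j^\perp\cdot\mathbf y).\tag{2}$$

The available nodes are those in the region $\Omega$ where all $|\mathbf b_j^\perp\cdot\mathbf y|<\pi$. We use the uniform distribution theorem [3]: the nodes in a bounded region $A$ with boundary of measure zero have concentration $\nu\,\mathrm{vol}A$, where $1/\nu$ is the cell volume of $L$.

We label the forbidden lattice vectors by their perpendicular components $\mathbf z$, and choose units in which $|\mathbf z|=2$. In the plane they form a regular star of $N$ vectors along mirror lines. In space they are the 30 vectors along the twofold axes. In both cases each $\mathbf z$ is normal to a mirror. Other stars are treated at the end of Sec. IV. Two nodes are *linked* if they differ by some $\mathbf z$. A set of nodes is *free* if it contains no linked pair, and the clusters must occupy a free set. The rule of Ref. [6] selects the nodes in the window

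$$W=\{\mathbf y:\ \mathbf y\cdot\mathbf z\le2\ \text{ for all }\mathbf z\},\tag{3}$$

which is a regular $N$-gon or a rhombic triacontahedron. We call this set of nodes the *ideal QL*. The decagon gives the PPQ and the triacontahedron gives the Ammann–Mackay QL.

We introduce a chemical potential $\mu$, and call a configuration a *minimizer* if it maximizes

$$G=\liminf_{\Lambda\to\infty}\frac1\Lambda\sum_i\,[w(\mathbf y_i)-\mu].\tag{4}$$

A minimizer has the largest OP, and so the lowest free energy, among all configurations of the same concentration. Configurations that differ on a set of zero concentration are identified. In particular, we ignore nodes lying on finitely many given hyperplanes or on the level set $w=\mu$.

Let $B$ be the open ball of radius

$$R_*=1/\cos(2\pi/N)\quad(d=2),\qquad R_*=1.19\quad(d=3).\tag{5}$$

It contains $W$. We assume that $w$ is continuous, that $B\subset\Omega$, and that the following two properties hold.

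(A) In $B$, the weight is symmetric in every mirror. Along each line perpendicular to a mirror, it strictly decreases with the distance from that mirror.

(B) The numbers $\mu_1=\min_W w$ and $\mu_2=\sup_{\Omega\setminus B}w$ satisfy $\mu_2<\mu_1$. In the icosahedral case, $w>\mu_1$ at the threefold vertices of $W$.

Both are evident for any strictly decreasing function of $|\mathbf y|$, including the quadratic approximation to (2) used in Ref. [6]. For the exact weight (2) they are verified in Sec. V.

## III. DECOMPOSITION OF THE CONSTRAINTS INTO FINITE RINGS OF NODES

If a vertex $\mathbf c$ of $W$ lies on the facet $\mathbf c\cdot\mathbf z=2$, then $\mathbf c-\mathbf z$ is its mirror image and is again a vertex. Repeating this step generates a set $V$ of vertices connected by links. We call a translate $V+\boldsymbol\delta$ that consists of nodes a *ring* with center $\boldsymbol\delta$.

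In the plane a link turns a vertex through the angle $\pi-2\pi/N$. Thus $V$ is a cycle through all $N$ vertices for $N=8,12$, and one of two five-cycles for $N=10$.

In space we put $\tau=(1+\sqrt5)/2$, and take for $\mathbf z$ the cyclic permutations of $(\pm2,0,0)$ and $(\pm\tau,\pm\tau^{-1},\pm1)$. There are two kinds of rings.

* The *icosahedral ring* consists of the 12 fivefold vertices, which are the cyclic permutations of $(\pm1,\pm\tau^{-1},0)$. Their squared length is $R_5^2=1+\tau^{-2}\approx1.382$.
* The *dodecahedral ring* consists of the 20 threefold vertices, which are $\tau^{-1}(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(\pm1,0,\pm\tau^{-2})$. Their squared length is $R_3^2=3\tau^{-2}\approx1.146$.

The substitution $\sqrt5\to-\sqrt5$ turns the links of these rings into the edges of a regular icosahedron and a regular dodecahedron, respectively.

Let us find the connected components of the graph of links between the nodes of $B$. Suppose that two links meet at an angle $\theta$. The smallest ball containing their three nodes has radius $1/\cos(\theta/2)$ if $\theta\le90^\circ$, and radius larger than $\sqrt2$ otherwise. By (5), only $\theta=2\pi/N$ is possible in the plane, and only $\theta=36^\circ$ or $60^\circ$ in space.

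In the plane, a node therefore has at most two links, and two adjacent links determine one ring. A third link either continues this ring or is parallel to the first link. In the second case the ends of the path are at the distance $2\sqrt{5-4\cos(2\pi/N)}$. For $N=8,10,12$ this equals $2.95$, $2.66$, $2.48$, whereas the diameter of $B$ is $2.83$, $2.47$, $2.31$. So every component lies in one ring.

In space we need three steps.

(i) For a fivefold vertex $\mathbf c$, either $\mathbf c\cdot\mathbf z=2$ or $\mathbf c\cdot\mathbf z\le2/\tau$. In the second case $|\mathbf c-\mathbf z|>1.705$. Hence, if an icosahedral ring has $|\boldsymbol\delta|<0.515$, no link leads from it to another node of $B$. Any component that meets such a ring lies in it.

(ii) Suppose that a component contains links from $\mathbf y$ to $\mathbf y-\mathbf z$ and $\mathbf y-\mathbf z'$ at $60^\circ$. By symmetry we may take $\mathbf z=(2,0,0)$ and $\mathbf z'=(1,\tau,\pm\tau^{-1})$. The three nodes belong to the icosahedral ring with $\boldsymbol\delta=\mathbf y-(1,\tau^{-1},0)$. They form an equilateral triangle of squared circumradius $4/3$. Its center is at the distance $(R_5^2-4/3)^{1/2}<0.221$ from $\boldsymbol\delta$. Averaging the squared lengths of the three nodes shows that the center is also within $(R_*^2-4/3)^{1/2}<0.288$ of the origin. Thus $|\boldsymbol\delta|<0.509$, and step (i) applies.

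(iii) Suppose that all angles in a component are $36^\circ$. Take a link from $\mathbf y$ to $\mathbf y-\mathbf z$ with $\mathbf z=(2,0,0)$. The other links at its two ends lead to points

$$\mathbf y-(\tau,\epsilon\tau^{-1},\eta)\quad\text{and}\quad\mathbf y-\mathbf z-(-\tau,\epsilon'\tau^{-1},\eta'),\tag{6}$$

where $\epsilon,\epsilon',\eta,\eta'=\pm1$. Two such links at the same end have the same last sign, since otherwise they would meet at $60^\circ$ or $72^\circ$.

If $\eta\ne\eta'$, the squared distance between the points (6) is $4R_5^2+(\epsilon-\epsilon')^2\tau^{-2}$. For $\epsilon\ne\epsilon'$ this exceeds $4R_*^2$, which is impossible. For $\epsilon=\epsilon'$ the points are opposite nodes of the icosahedral ring with $\boldsymbol\delta=\mathbf y-(1,\epsilon\tau^{-1},0)$. Then $R_5^2+|\boldsymbol\delta|^2<R_*^2$, so $|\boldsymbol\delta|<0.19$ and step (i) applies.

In the remaining case, for every link, all the adjacent links share one value of $\eta$. They lie with it in the dodecahedral ring with $\boldsymbol\delta=\mathbf y-(1,0,\eta\tau^{-2})$. Two adjacent links determine this ring, so it is the same throughout the component.

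Isolated nodes and single links trivially lie in a ring. We have proved the following.

**Statement 1.** *Every connected component of the graph of links in $B$ is contained in one ring.*

We now order the nodes of a ring. Let $\mathbf c-\mathbf c'$ be normal to a mirror, with $(\mathbf c-\mathbf c')\cdot\boldsymbol\delta<0$. Then $\mathbf c+\boldsymbol\delta$ and $\mathbf c'+\boldsymbol\delta$ lie on one perpendicular to that mirror, and the first is closer to it. If the second is in $B$, so is the first, and by (A) the first has the larger weight. We write $\mathbf c\to\mathbf c'$, and say that a vertex is *above* another if a chain of arrows leads from the first to the second.

We shall find in each ring a free set $T$ whose vertices are all above all the other vertices. Its size $k$ is given in Table I, together with the largest free sets.

TABLE I. Occupation of the rings.

| Ring | Nodes | Size $k$ of $T$ | Largest free sets |
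|---|---|---|---|
| $N=8$ | 8 | 3 | 4 nodes (two squares) |
| $N=10$ | 5 | 2 | 2 nodes |
| $N=12$ | 12 | 5 | 6 nodes (two hexagons) |
| Icosahedral | 12 | 3 | 3 nodes |
| Dodecahedral | 20 | 7 | 8 nodes (five cubes) |

In the plane every chord of $V$ is normal to a mirror, so the vertices are ordered by their angle from $-\boldsymbol\delta$. Let $T$ consist of the first $k$ of them. They are consecutive on the polygon formed by $V$. Linked vertices are $k$ steps apart on this polygon, so $T$ is free. The last column of the table follows because the links form a cycle.

In space we may assume by symmetry that $-\boldsymbol\delta$ has positive scalar products with the mirror normals

$$(0,1,0),\qquad(0,0,1),\qquad(\tau^{-1},-1,-\tau),\qquad(\tau^{-1},1,-\tau).$$

The first three bound a fundamental chamber, and the fourth is a positive combination of them. For each arrow listed below, $\mathbf c-\mathbf c'$ is a positive multiple of one of these four vectors. Also, $\mathbf c\to\mathbf c'$ implies $-\mathbf c'\to-\mathbf c$.

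For the icosahedral ring we have

$$(1,\tau^{-1},0)\to(1,-\tau^{-1},0)\to(\tau^{-1},0,1)\to(\tau^{-1},0,-1)\to(0,1,\tau^{-1})\to\pm(0,1,-\tau^{-1}),$$

followed by the negatives of the first five vertices in reverse order. The first three vertices are not linked to each other and form $T$. No free set is larger. Indeed, deleting one vertex and its five neighbors from the icosahedral graph leaves a five-cycle with a hub, which has at most two free vertices.

For the dodecahedral ring we write the vertices as $\pm\tau^{-1}\mathbf p_i$, with

$$\begin{aligned}&\mathbf p_{1,2}=(\tau,0,\pm\tau^{-1}),\quad\mathbf p_{3,4}=(1,1,\pm1),\quad\mathbf p_{5,6}=(1,-1,\pm1),\\&\mathbf p_{7,8}=(\tau^{-1},\pm\tau,0),\quad\mathbf p_{9,10}=(0,\pm\tau^{-1},\tau).\end{aligned}$$

The arrows include

$$\begin{aligned}&\mathbf p_1\to\mathbf p_2\to\mathbf p_3,\qquad\mathbf p_3\to\mathbf p_4,\mathbf p_5,\qquad\mathbf p_4\to\mathbf p_6,\mathbf p_7,\qquad\mathbf p_5\to\mathbf p_6,\\&\mathbf p_6\to\mathbf p_8,\mathbf p_9,\qquad\mathbf p_7\to\mathbf p_8,\mathbf p_9,\qquad\mathbf p_8\to\mathbf p_{10},\qquad\mathbf p_9\to\pm\mathbf p_{10}.\end{aligned}\tag{7}$$

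Together with their negatives, they show that $T=\{\mathbf p_1,\dots,\mathbf p_7\}$ is above all the other vertices. Two vectors $\pm\mathbf p_i$ are linked when their scalar product is $-\sqrt5$. The products within $T$ are at least $-1$, so $T$ is free.

The dodecahedral graph has 12 pentagons, three through each vertex, and each pentagon holds at most two vertices of a free set. A free set therefore has at most eight vertices, and it has eight only if every pentagon holds two.

The choice on one pentagon then fixes the whole set. Let the pentagon be $a_0\dots a_4$, with $a_0,a_2$ occupied. Let $f_i$ be the third neighbor of $a_i$, $m_i$ the common neighbor of $f_i$ and $f_{i+1}$, and $q_i$ the third neighbor of $m_i$. The other pentagon through $a_3,a_4$ forces $f_3,f_4$. Two more vertices are needed outside the pentagon $q_0\dots q_4$, and only $f_1,m_0,m_1$ remain available. This forces $m_0,m_1$, and then $q_2,q_4$.

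So there are at most five free sets of size eight. They are the five inscribed cubes, formed by the vectors $\pm\mathbf p_i$ with indices

$$\{3,4,5,6\},\quad\{1,4,8,9\},\quad\{1,6,7,10\},\quad\{2,5,7,9\},\quad\{2,3,8,10\}.\tag{8}$$

We call the squares, hexagons and cubes of Table I *symmetric sets*, since each is centrally symmetric about the ring center. None of them contains $T$. Consequently, in every ring, each vertex outside $T$ is linked to a vertex of $T$.

One more property is needed. *A subset of a ring that contains a symmetric set, and contains every vertex above any of its own, is connected.* In the plane a symmetric set includes one of the two lowest vertices, so at most one vertex of the cycle is missing. By (8), a cube includes $-\mathbf p_1$, $-\mathbf p_2$ or $-\mathbf p_3$. By (7), at most $-\mathbf p_1$ and $-\mathbf p_2$ are then missing, and deleting two vertices does not disconnect the dodecahedral graph.

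## IV. MINIMIZATION OF THE FREE ENERGY WITH ONE AND TWO STARS OF FORBIDDEN VECTORS

Let $\mu>\mu_2$. Only the nodes of $K=\{\mathbf y\in\Omega:w(\mathbf y)>\mu\}$ contribute positively to (4), and $K\subset B$. Let $C$ be a connected component of the nodes of $K$. By Statement 1 it lies in a ring. From now on $T$ denotes the corresponding nodes of that ring.

By (3) and (A), a node of $K$ lies outside $W$ exactly when it is linked to a node of $K$ with a larger weight. A node of $T$ has no such neighbor in $C$. Every other node of $C$ has one in $T$. Therefore

$$W\cap C=T\cap C.\tag{9}$$

Let $X\ne T\cap C$ be a free subset of $C$, and compare the sums of $w-\mu$ over the two sets. If $X\subset T$, the sum over $X$ is smaller, because all terms are positive. Otherwise $X$ contains a node outside $T$, so all of $T$ lies in $K$. The nodes of $T\setminus C$ are then not linked to $C$, and $X'=X\cup(T\setminus C)$ is a free subset of the ring. There are two possibilities.

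If $X'$ has at most $k$ nodes, then $X$ omits at least as many nodes of $T\cap C$ as it contains outside $T$. Each omitted node outweighs each of the latter, so $X$ is strictly worse than $T\cap C$.

If $X'$ has $k+1$ nodes, it is a symmetric set lying in $K$. The part of the ring in $K$ is then connected. Hence $T\subset C$, and $X$ itself is that symmetric set.

Conversely, if a ring has a symmetric set in $K$, its part in $K$ is a whole component. Indeed, this part is connected and is too large to lie in any other ring.

The components have bounded diameter in physical space. Up to a surface term, the sum in (4) splits over them, and a configuration that is best on each component maximizes $G$.

Where no symmetric set competes, the minimizer is unique. A wrong choice costs at least one of the positive quantities $|w-\mu|$ or $w(\mathbf y)-w(\mathbf y')$, with $\mathbf y\in T$ and $\mathbf y'\notin T$. These are continuous functions of the node coordinate and vanish only on sets of measure zero. By uniform distribution, the nodes where one of them is below $\varepsilon$ have a concentration tending to zero with $\varepsilon$. A positive concentration of wrong choices therefore lowers $G$. This completes the solution.

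**Statement 2.** *For $\mu>\mu_2$ a minimizer is obtained as follows. Occupy the nodes of $W\cap K$. In each ring where a symmetric set contained in $K$ has a larger sum of $w-\mu$ than $T$, replace $T$ by a best such set. If $K$ contains no symmetric set, then $W\cap K$ is the unique minimizer.*

Let us apply this to the ideal QL's. For $\mu>\mu_1$ none of them is a minimizer, since it pays to remove the nodes near the minimum of $w$. For $\mu_2<\mu\le\mu_1$, the set $W\cap K$ is the ideal QL. Decagonal rings have no symmetric sets, so the PPQ is the unique minimizer on this whole interval.

For the other symmetries, consider the rings with small $|\boldsymbol\delta|$ that possess symmetric sets. By (9), the ideal QL occupies $k$ nodes of each. If $\mathbf c\cdot\mathbf z\ne2$, the point $\mathbf c-\mathbf z$ is at a positive distance from $W$. Such a ring is therefore linked neither to other nodes of the ideal QL nor to other such rings.

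Replace $T$ by a symmetric set in all rings whose centers lie in a small ball of volume $\varepsilon$ about the origin. The configuration remains free, and its concentration $C_s$ and OP change by

$$\Delta C_s=\nu\varepsilon,\qquad n\,\Delta\rho_\Delta=\nu\varepsilon\,[w(\mathbf c)+o(1)],\tag{10}$$

where $\mathbf c\in V$. This increases $G$ for every $\mu<w(\mathbf c)$, including $\mu\le\mu_2$.

For $N=8,12$ we have $w(\mathbf c)=\mu_1$. Indeed, by (A), the weight decreases as a point of $W$ moves outward to the nearest edge and then along that edge to a vertex. So only $\mu=\mu_1$ remains to be examined. Of two opposite nodes of a ring, one has the form $\mathbf c+\boldsymbol\delta$ with $\mathbf c\cdot\boldsymbol\delta\ge0$. Both the line through $\mathbf c$ and the line perpendicular to it at the origin are mirrors. Applying (A) to each gives $w(\mathbf c+\boldsymbol\delta)\le w(\mathbf c)=\mu_1$. Hence $K$ contains no symmetric set at $\mu=\mu_1$, and the ideal QL is the unique minimizer there.

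In the icosahedral case $\mathbf c$ is a threefold vertex, and $w(\mathbf c)>\mu_1$ by (B). After the replacement (10), remove the nodes in a region of volume $\varepsilon$ near the minimum of $w$ on $W$. The concentration returns to its ideal value, and $n\rho_\Delta$ has increased by $\nu\varepsilon\,[w(\mathbf c)-\mu_1+o(1)]>0$. We arrive at the main result.

**Statement 3.** *With one star of forbidden vectors:*

*(a) The PPQ is the unique minimizer for every $\mu_2<\mu\le\mu_1$.*

*(b) The ideal octagonal and dodecagonal QL's are minimizers only for $\mu=\mu_1$, and they are unique there.*

*(c) The Ammann–Mackay QL is not a minimizer for any $\mu$. It does not minimize the free energy even among configurations of its own concentration.*

Thus the decagonal concentration is locked on a plateau. The octagonal and dodecagonal QL's are optimal if their concentration is imposed, but there is no such locking.

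For the quadratic weight, the structures that replace the ideal ones can be written explicitly. Put $w-\mu=\lambda(R^2-|\mathbf y|^2)$, with $\lambda>0$ and $R<R_*$. Let $H(\boldsymbol\delta)$ be the sum of the $k$ largest numbers $-\mathbf c\cdot\boldsymbol\delta$, $\mathbf c\in V$, and let $D=R^2-|\mathbf c|^2-|\boldsymbol\delta|^2$. The sum of $w-\mu$ is $\lambda(kD+2H)$ over $T$, and $\lambda(k+1)D$ over every symmetric set. The replacement therefore pays precisely for ring centers in the convex region

$$U=\{\boldsymbol\delta:\ |\boldsymbol\delta|^2+2H(\boldsymbol\delta)<R^2-|\mathbf c|^2\}.\tag{11}$$

For these centers the whole ring lies in $K$, since $\mathbf c\cdot\boldsymbol\delta\le H$ for all $\mathbf c\in V$.

The symmetric sets of a ring are exactly degenerate here and can be chosen independently in different rings. The concentration and the residual entropy per unit volume are

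$$C_s=\nu\,[\mathrm{vol}(W\cap K)+\mathrm{vol}\,U],\qquad s_0=\nu\,\mathrm{vol}\,U\,\ln g,\tag{12}$$

where $g=2$ for $N=8,12$ and $g=5$ in the icosahedral case. In the latter, $C_s$ is continuous in $R$. It is below the ideal value at $R=R_3$ and above it at $R=R_5$. At the Ammann–Mackay concentration the true minimizers thus lack the nodes near the fivefold vertices of the window. They contain instead a positive concentration of cubes, each with five possible orientations.

The same analysis shows how to recover the ideal QL's. Every symmetric set contains opposite nodes. Let us forbid a second star, consisting of the vectors $2\mathbf c$, where $\mathbf c$ runs over the vertices of the octagon or dodecagon, or over the threefold vertices of the triacontahedron. These are lattice vectors, since $\mathbf c$ and $-\mathbf c$ are joined by a chain of links.

The ideal QL obeys the new constraint, because two interior points of $W$ cannot differ by twice a boundary point. On each component of the first star, the symmetric sets are now excluded, and we have shown that every other competitor is strictly worse than $W\cap C$. The uniqueness argument applies without change.

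**Statement 4.** *With these two stars forbidden, the ideal octagonal, dodecagonal and Ammann–Mackay QL's are the unique minimizers for every $\mu_2<\mu\le\mu_1$.*

In units of the tile edge, the two forbidden physical lengths are $0.414$ and $1.082$ for the octagonal tiling by squares and rhombuses. For the Ammann–Mackay tiling they are $0.650$ and $1.821$. Statements 3(a) and 4 remain valid under any further geometrical restriction that the ideal QL satisfies, since this only removes competitors.

Finally, a different choice of a single star does not help. Take the quadratic weight, any orbit of lattice vectors under the full point group, and the window (3). Suppose that an interior point $\mathbf y$ of the facet $\mathbf z$ has $\mathbf y-\mathbf z\notin W$. The nodes just outside this facet near $\mathbf y$ are then linked to no occupied node. Exchanging them for nodes near the farthest vertices raises the OP at fixed concentration. The window can therefore be optimal only if each facet is centrally symmetric about $\mathbf z/2$.

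In the plane, this requires equal angles between consecutive vectors. An orbit of $2N$ vectors would need the angle $\pi/N$, which is impossible because $e^{i\pi/N}\notin\mathbb Q(e^{2\pi i/N})$ for even $N$.

In space, $W$ must be a zonohedron with congruent faces. Every zonohedron has a parallelogram face, and one with $m$ zones and only such faces has $m(m-1)$ faces [14]. Icosahedral orbits have 12, 20, 30, 60 or 120 vectors, and an invariant set of zone axes has $m\ge6$. Only the triacontahedron remains.

For the quadratic weight, the decagon is therefore the only window (3) of a single star that is stable on an interval.

## V. APPLICATION TO THE CRITICAL DENSITY WAVES

Let us verify (A) and (B) for the exact weight (2). Write $\kappa=|\mathbf b_j^\perp|$ in our units. Inflation of the forbidden star reduces $\kappa$ and produces a self-similar series of QL's.

Suppose first that $\kappa R_*\le\pi/2$. Then $w$ is strictly concave in $B$ and mirror symmetric, which gives (A). In $\Omega$ it decreases along rays from the origin, so $\mu_2$ is its maximum on $|\mathbf y|=R_*$. The second and fourth moments of the wave star are isotropic. With $t=\kappa|\mathbf y|$, the Taylor bounds for the cosine give

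$$P(t)-\frac{t^6}{240\,d(d+2)}\le\frac wn\le P(t),\qquad P(t)=1-\frac{t^2}{2d}+\frac{t^4}{8d(d+2)}.\tag{13}$$

Let $1.02\,t^2\le t'^2\le\pi^2/4$. Then $P(t)-P(t')$ is at least $0.0034\,t^2$ for $d=2$ and $0.0025\,t^2$ for $d=3$. The sixth-order term in (13) is at most $0.0032\,t^2$ and $0.0017\,t^2$, respectively. Increasing $|\mathbf y|^2$ by 2% thus lowers $w$, whatever the directions of the two points. In all four cases $R_*^2$ exceeds the squared circumradius of $W$ by more than 2%, and $R_5^2/R_3^2>1.2$. This proves (B).

The PPQ of Ref. [6] has the forbidden vector $\langle-1,-1,0,2,0\rangle$, for which $\kappa=2\pi(3-\tau)/5\approx1.737$. The later members of its series have $\kappa$ smaller by powers of $\tau$, and are covered by the preceding argument. For the first member $\kappa R_*<2.147$, and we check directly. In coordinates $(x_1,x_2)=\kappa\mathbf y$, with the first axis along $\mathbf z$,

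$$w=\cos x_1+2\cos(x_1\cos72^\circ)\cos(x_2\sin72^\circ)+2\cos(x_1\cos36^\circ)\cos(x_2\sin36^\circ).\tag{14}$$

For $0\le x_1,x_2\le2.147$, bounding the terms of each derivative separately gives

$$-\partial_1w\ge(0.39-0.09)\,x_1,\qquad-\partial_2w\ge(0.62-0.12)\,x_2.$$

In the first inequality we dropped the third term, which is nonnegative. The two axes represent both classes of mirrors, so (A) holds. Furthermore,

$$\mu_1=1+2\cos\kappa+2\cos(\kappa/\tau)\approx1.624,\qquad\mu_2\le5P(\kappa R_*)<0.90.\tag{15}$$

The PPQ is therefore the unique minimizer at least for $0.90\le\mu\le1.62$. The threshold $\delta\rho>3.08\rho_\Delta$ of Ref. [6] corresponds to $\mu=1.54$, inside this plateau. For the quadratic weight $5(1-t^2/4)$ one finds $\mu_2\approx-0.76$ and $\mu_1\approx0.83$. This interval contains $\mu=0$, so in that approximation the PPQ maximizes the OP with no condition on the number of clusters.

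For sufficiently inflated members of each series, the clusters need not be confined to the nodes. Allow arbitrary positions, with each cluster contributing the value of the wave sum at its position. Forbid separations within a distance $\sigma$ of zero or of the physical component of a forbidden vector.

At a displacement $\mathbf s$ from the node $\mathbf y$, the wave sum equals $\sum_j\cos(\mathbf b_j\cdot\mathbf s-\mathbf b_j^\perp\cdot\mathbf y)$. If $\mu$ is close to $n$, this sum exceeds $\mu$ only where all phases are close to multiples of $2\pi$, that is, in small wells around nodes. Near the origin it is strictly concave in $(\mathbf s,\mathbf y)$, and it has no mixed term of second order. Its maximum $h(\mathbf y)$ over $\mathbf s$ is therefore strictly concave and mirror symmetric, with

$$h(\mathbf y)=n\left(1-\frac{\kappa^2|\mathbf y|^2}{2d}\right)+O(\kappa^4)\quad\text{in }B.$$

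So $h$ satisfies (A) and (B) for small $\kappa$, and for $\mu>\mu_2$ the wells have size $O(\kappa)$.

The separations between nodes of $B$, and the forbidden vectors, all have perpendicular length below $2R_*$. The physical components of distinct lattice vectors with this property are at least some distance $\ell$ apart, and by self-similarity $\ell$ grows as $1/\kappa$. Choose $\sigma=\ell/2$. For small $\kappa$, two clusters in wells conflict exactly when they share a well or their nodes differ by a forbidden vector. Each cluster can then be moved to the top of its well, and clusters outside the wells bring no gain. For $\mu>\mu_2$, Statements 2–4 therefore hold in the continuum, with $w$ replaced by $h$.

## IV′. CONCLUSION

In conclusion, the constrained Landau theory of Ref. [6] can be solved exactly, and its ability to produce a projection window depends on the symmetry. The outcome is decided by the occupation of finite rings. The local rule fills two of the five nodes of a decagonal ring, which is the largest possible number, and the PPQ is stable on a plateau. It fills three of eight, five of twelve and seven of twenty nodes in the octagonal, dodecagonal and dodecahedral rings, each of which can hold one more. This makes the two planar QL's marginal and the Ammann–Mackay QL unstable. Forbidding the ring diameter removes the extra fillings and gives a plateau in all three cases.

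As in Ref. [6], the star of critical waves and the saturation of the OP are assumed, and thermal fluctuations of the clusters are not included. The upper end $\mu_1$ of each plateau is exact. The value $\mu_2$ is the limit of our ring decomposition, and the true lower end remains to be determined.

## REFERENCES

[1] D. Shechtman, I. Blech, D. Gratias, and J. W. Cahn, Phys. Rev. Lett. **53**, 1951 (1984).

[2] M. Duneau and A. Katz, Phys. Rev. Lett. **54**, 2688 (1985).

[3] M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge University Press, 2013), Chap. 7.

[4] P. Bak, Phys. Rev. Lett. **54**, 1517 (1985); N. D. Mermin and S. M. Troian, Phys. Rev. Lett. **54**, 1524 (1985).

[5] S. E. Burkov, Phys. Rev. Lett. **67**, 614 (1991).

[6] O. V. Konevtsova, S. B. Rochal, and V. L. Lorman, arXiv:1209.4292 (2012).

[7] O. V. Konevtsova, S. B. Rochal, and V. L. Lorman, Fiz. Tverd. Tela **55**, 1488 (2013).

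[8] A. S. Roshal, O. V. Konevtsova, and S. B. Rochal, arXiv:2510.18734 (2025).

[9] C. L. Henley, Phys. Rev. B **34**, 797 (1986).

[10] E. Cockayne, Phys. Rev. B **49**, 5896 (1994).

[11] D. M. Frenkel, C. L. Henley, and E. D. Siggia, Phys. Rev. B **34**, 3649 (1986).

[12] D. Gratias, F. Puyraimond, M. Quiquandon, and A. Katz, Phys. Rev. B **63**, 024202 (2000).

[13] A. Mazel, I. Stuhl, and Y. Suhov, arXiv:2604.21086 (2026).

[14] H. S. M. Coxeter, *Regular Polytopes*, 3rd ed. (Dover, 1973), Sec. 2.8; J. Math. Pures Appl. **41**, 137 (1962).
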